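# A sandwich proof of the Barbour–McVinish–Pollett metapopulation bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbour, McVinish and Pollett proved that two stochastic metapopulation models, Hanski's incidence function model and the spatially realistic Levins model, stay close to their deterministic versions. Their bounds are explicit, and uniform over a time interval and a Vapnik–Chervonenkis class of sets. We give a short proof that treats discrete and continuous time together. We trap the process between two processes with independent coordinates and apply Hoeffding's inequality to those. This recovers the original constants and removes the variance terms from the error probabilities.

## 1. The models and the known results

For $g,x\in\mathbb R^n$ write $\langle g,x\rangle=n^{-1}\sum_j g_jx_j$ and $\|g\|=\langle g,g\rangle^{1/2}$. Inequalities between vectors are coordinatewise.

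There are $n$ patches. Patch $i$ has a location $z_i\in\mathbb R^d$ and a weight $a_i>0$. Given $s_{ij}=s_{ji}\ge0$ with $s_{ii}=0$, put
$$
g^i=(a_js_{ji})_{j=1}^n,\qquad S_i(x)=\langle g^i,x\rangle .
$$
The colonisation and extinction rates are $C_i(x)=f_{C,i}(S_i(x))$ and $E_i(x)=f_{E,i}(S_i(x))$. The functions $f_{C,i},f_{E,i}$ are nonnegative and Lipschitz, and $L_i$ is the sum of their Lipschitz constants. For $w\in[0,1]$ and $x\in[0,1]^n$ let
$$
F_i(w,x)=(1-w)C_i(x)-wE_i(x).
$$

We compare a Markov chain $X(t)\in\{0,1\}^n$ with a deterministic path $p(t)\in[0,1]^n$ up to a time $T>0$. The $X_i(0)$ are independent with means $p_i(0)$. This includes a deterministic start $X(0)=p(0)$.

**Discrete time.** Here $C_i,E_i\le m$ on $[0,1]^n$, and the time step is $h=1/m$. Given $X(t)=x$, the $X_i(t+h)$ are independent Bernoulli variables with means
$$
P_i(x)=x_i+hF_i(x_i,x). \tag{1}
$$
The deterministic model is $p_i(t+h)=p_i(t)+hF_i(p_i(t),p(t))$. Put $\mathcal T=\{h,2h,\dots,\lfloor mT\rfloor h\}$, which we assume is nonempty.

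**Continuous time.** Coordinate $i$ jumps from $0$ to $1$ at rate $C_i(X)$, and from $1$ to $0$ at rate $E_i(X)$. The deterministic model is $\dot p_i=F_i(p_i,p)$. Put $\mathcal T=[0,T]$, and assume that
$$
k=\max_i\max_{x\in\{0,1\}^n}\max\{C_i(x),E_i(x)\}>0 .
$$

For a class $\mathcal B$ of subsets of $\mathbb R^d\times\mathbb R_+$, the error is
$$
\Delta=\sup_{t\in\mathcal T}\ \sup_{B\in\mathcal B}\ \Big|\frac1n\sum_{i:\,(z_i,a_i)\in B}\big(X_i(t)-p_i(t)\big)\Big| .
$$
Fix $\theta>0$. Let $\bar a=n^{-1}\sum_i a_i$, and let $\psi$ be the fraction of patches with $a_i<\theta\bar a$. The constants of [1] are
$$
A=\max_j\frac1n\sum_i a_iL_is_{ij},\qquad H=\frac1n\sum_i a_iL_i\|g^i\|,
$$
$$
A_2=\max_j\frac1n\sum_i a_i^2L_is_{ij},\qquad H_2=\frac1n\sum_i a_i^2L_i\|g^i\| .
$$
The bounds divide by $A$, so we assume $A>0$, which forces $n\ge2$. Abbreviate
$$
K=\frac{He^{AT}}{A\bar a\theta},\qquad \varepsilon_r=\sqrt{\frac{r\log n}{n}} .
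$$
As in [1], the VC dimension of $\mathcal B$ is the largest integer $V\ge1$ such that $\mathcal B$ shatters some set of $V$ points.

**Theorem A** (Barbour, McVinish and Pollett [1, Theorems 3.5, 3.7 and 4.1]). *Let $\mathcal B$ have VC dimension $V<\infty$, and let $\eta>0$.*

*(i) In discrete time,*
$$
\mathbb P\{\Delta>\psi+(K+1)n^{-1/2+\eta}\}\le 2mT(n+1)^Ve^{-2n^{2\eta}}+n^{-\eta}.
$$

*(ii) In discrete time, if $0<r\le n/\log n$ and $(2r-V-1)\log n\ge\log(m/A)$, then*
$$
\mathbb P\{\Delta>\psi+(2K+1)\varepsilon_r\}\le\frac{(2+2^{V+1})AT}{n}+\frac{A_2H+AH_2}{n\varepsilon_rH^2}.
$$

*(iii) In continuous time, if $A/n\le k\le An^\alpha$ and $2r>V+5+2\alpha+(V+1)\log2/\log n$, then*
$$
\mathbb P\Big\{\Delta>\psi+\frac2n+\varepsilon_r+\frac{n^{-1/2+\eta}e^{AT}}{\theta}\Big\}\le\frac{5(AT+1)}n+\frac{H}{A\bar a}\,n^{-\eta}\sqrt{r\log n},
$$
$$
\mathbb P\Big\{\Delta>\psi+\frac2n+(2K+1)\varepsilon_r\Big\}\le\frac{5(AT+1)}n+\frac{2A_2H+AH_2}{2n\varepsilon_rH^2}.
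$$

The proof in [1] couples $X$ to one process with independent coordinates and counts the patches where the two disagree. A first-moment bound gives the preliminary estimate (i). The main work, in (ii) and (iii), arises because the disagreements are dependent. Part (ii) uses a further dominating process, positive association and a variance recursion. Part (iii) uses a separate coupling, Dynkin's formula, quadratic variation and optional stopping.

Later work has extended this approach. Hodgkinson, McVinish and Pollett [4] bound all moments of the number of disagreements for smooth discrete-time rules, and obtain log-normal tails. The same coupling is used in continuous time by McVinish and Hodgkinson [8] and by Keliger and Horváth [7]. Sridhar and Kar [10] use a family of auxiliary processes to prove exponential concentration of population averages in a related continuous-time model. I know of no proof of Theorem A as stated other than the one in [1].

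## 2. What is new

Let $N$ be the number of distinct sets $\{i:(z_i,a_i)\in B\}$ with $B\in\mathcal B$. Put
$$
M=\lfloor mT\rfloor\ \text{ in discrete time},\qquad M=3\lceil 8nkT\rceil\ \text{ in continuous time}.
$$

**Theorem 1.** *In both models, for every $\varepsilon>0$,*
$$
\mathbb P\Big\{\Delta>\psi+\varepsilon+\varepsilon\,\frac{H(e^{AT}-1)}{A\bar a\theta}\Big\}\le 2M(n+N)\,e^{-2n\varepsilon^2}. \tag{2}
$$

The proof never estimates the fluctuations of a sum of dependent variables, so it needs none of the second-moment or martingale arguments listed above. Its only probabilistic inequality is Hoeffding's [5]: if $\xi_1,\dots,\xi_n\in[0,1]$ are independent, $g\in\mathbb R^n$ and $\varepsilon>0$, then
$$
\mathbb P\{\langle g,\xi-\mathbb E\xi\rangle>\varepsilon\|g\|\}\le e^{-2n\varepsilon^2}. \tag{3}
$$

Substitution in (2) gives parts (ii) and (iii) of Theorem A, with $K$ in place of $2K$ and without the terms containing $A_2$ and $H_2$. For identical, equally connected patches and fixed $r$, those terms dominate the original bounds and have order $(n\log n)^{-1/2}$.

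Substitution also gives (i) without the term $n^{-\eta}$, except that for $V=1$ it gives $2n+1$ in place of $n+1$. To recover the exact constant in that one case, Section 4 includes the short first-moment argument, which is due to [1].

Two ideas are borrowed. Tracking the extreme possible states of each site is the bounding-chain idea from perfect simulation [2, 3, 6]. Keeping a process inside a deterministic tube by induction is familiar from the differential equation method [11]. Here we take the extremes over the deterministic tube, rather than over the possible states of the other sites. This makes the bounding chains of different patches independent.

## 3. Proof of Theorem 1

Since $\Delta\le1$, we may assume that $\varepsilon\le1$ and $2e^{-2n\varepsilon^2}<1$. In particular, $\varepsilon>1/(4n)$.

We construct both models in the same way. To *update* patch $i$ in configuration $x$, draw a fresh uniform mark $U\in(0,1)$ and set $X_i=\mathbf 1\{U\le P_i(x)\}$, with $P_i$ as in (1). In discrete time, all patches are updated at each step. In continuous time, take $h=1/(2k)$ and update each patch at the rings of its own Poisson clock of rate $1/h$. This gives the required jump rates.

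### Step 1. The tube

Let $y(t)\in\mathbb R^n$ solve the linear system
$$
\dot y_i=L_iu_i,\qquad u_i=S_i(y)+\varepsilon\|g^i\|,\qquad y(0)=0. \tag{4}
$$
The power series of $y_i$ has nonnegative coefficients, so $y_i$ is nonnegative and convex on $[0,\infty)$. By the symmetry of $s$,
$$
\frac{d}{dt}\langle a,y\rangle=\frac1n\sum_j a_jy_j\Big(\frac1n\sum_i a_iL_is_{ij}\Big)+\varepsilon H\le A\langle a,y\rangle+\varepsilon H .
$$
Hence
$$
\langle a,y(t)\rangle\le\varepsilon H(e^{At}-1)/A. \tag{5}
$$

### Step 2. The bounding processes

We define $\{0,1\}^n$-valued processes $W^-\le W^+$, both starting at $X(0)$. Call $x\in\{0,1\}^n$ a *candidate* for patch $i$ at time $t$ if
$$
W_i^-(t)\le x_i\le W_i^+(t)\qquad\text{and}\qquad |S_i(x)-S_i(p(t))|\le u_i(t).
$$
By (3), a vector of independent Bernoulli$(p_j(t))$ variables satisfies the second condition with positive probability. That condition does not involve $x_i$. So there are candidates with $x_i=W_i^-(t)$ and candidates with $x_i=W_i^+(t)$.

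Let $P_i^-$ and $P_i^+$ be the minimum and maximum of $P_i(x)$ over the current candidates. Whenever patch $i$ is updated with mark $U$, set
$$
W_i^\pm=\mathbf 1\{U\le P_i^\pm\}.
$$
As for $X$, the thresholds are computed from the state before the update.

Because $p$ and $u$ are deterministic, the pair $(W_i^-,W_i^+)$ depends only on $X_i(0)$ and on the clock and marks of patch $i$. **These pairs of processes are therefore independent for different $i$.**

### Step 3. Their means

Put $q^\pm=\mathbb EW^\pm$. We claim that
$$
|q_i^\pm(t)-p_i(t)|\le y_i(t). \tag{6}
$$
Fix $i$ and $t$. The map $\pi(w)=w+hF_i(w,p(t))$ is deterministic and affine. Its slope is $1-h\lambda$, where $\lambda=C_i(p(t))+E_i(p(t))\ge0$. By the Lipschitz condition, every candidate $x$ satisfies
$$
|P_i(x)-\pi(x_i)|\le hL_iu_i(t)=h\dot y_i(t). \tag{7}
$$

*In discrete time*, the slope lies in $[-1,1]$ and $\pi(p_i(t))=p_i(t+h)$. By (7), $P_i^\pm$ is within $h\dot y_i(t)$ of $\pi(W_i^\pm(t))$ if the slope is nonnegative, and of $\pi(W_i^\mp(t))$ otherwise. Taking expectations gives
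$$
\max_\pm|q_i^\pm(t+h)-p_i(t+h)|\le\max_\pm|q_i^\pm(t)-p_i(t)|+h\dot y_i(t).
$$
Convexity gives $y_i(t)+h\dot y_i(t)\le y_i(t+h)$, and (6) follows by induction.

*In continuous time*, the choice of $h$ gives $P_i(x)\le\frac12$ when $x_i=0$, and $P_i(x)\ge\frac12$ when $x_i=1$. So $P_i^\pm$ is attained at a candidate with $x_i=W_i^\pm$, and by (7) it is within $h\dot y_i$ of $\pi(W_i^\pm)$. For almost every $t$,
$$
h\dot q_i^\pm=\mathbb EP_i^\pm-q_i^\pm,\qquad h\dot p_i=\pi(p_i)-p_i .
$$
Thus $D=q_i^\pm-p_i$ satisfies $|\dot D+\lambda D|\le\dot y_i$ and $D(0)=0$. Therefore
$$
|D(t)|\le\int_0^te^{-\int_s^t\lambda}\,\dot y_i(s)\,ds\le y_i(t),
$$
which is (6).

### Step 4. The good event

We use at most $n+N$ nonnegative *test vectors*. They are $g^1,\dots,g^n$ and the indicator vectors $g^B$ of the sets
$$
\{i:(z_i,a_i)\in B,\ a_i\ge\theta\bar a\},\qquad B\in\mathcal B .
$$
Let $G$ be the event that every test vector $g$ satisfies
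$$
\langle g,W^+(t)-q^+(t)\rangle\le\varepsilon\|g\|\qquad\text{and}\qquad\langle g,q^-(t)-W^-(t)\rangle\le\varepsilon\|g\| \tag{8}
$$
at the times specified next.

*In discrete time*, test the $g^i$ at times $0,h,\dots,(M-1)h$, and the $g^B$ at times $h,\dots,Mh$. By (3) and a union bound,
$$
\mathbb P(G^c)\le2M(n+N)e^{-2n\varepsilon^2}. \tag{9}
$$

*In continuous time*, test at all $t\in[0,T]$. Cover $[0,T]$ by $\lceil8nkT\rceil$ intervals of length at most $1/(8nk)$, and let $I$ be one of them. The variables $\xi_i=\max_{t\in I}W_i^+(t)$ are independent. Clock $i$ rings in $I$ with probability at most $1/(4n)$, so $\mathbb E\xi_i\le q_i^+(t)+1/(4n)$ for all $t\in I$.

Since $\langle g,\mathbf 1\rangle\le\|g\|$, a failure of the first inequality in (8) anywhere in $I$ implies
$$
\langle g,\xi-\mathbb E\xi\rangle>\Big(\varepsilon-\frac1{4n}\Big)\|g\| .
$$
By (3), this has probability at most $e^{\varepsilon-2n\varepsilon^2}\le3e^{-2n\varepsilon^2}$. The second inequality in (8) is handled in the same way, using $\min_{t\in I}W_i^-(t)$. So (9) holds again.

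### Step 5. The sandwich

We claim that on $G$,
$$
W^-(t)\le X(t)\le W^+(t) \tag{10}
$$
for all $t\le T$. At any time when (10) holds and $g$ is tested, (6) and (8) give
$$
|\langle g,X(t)-p(t)\rangle|\le\langle g,y(t)\rangle+\varepsilon\|g\|. \tag{11}
$$
For $g=g^i$, the right side is exactly $u_i(t)$.

Now (10) holds at time $0$. Suppose that it holds up to an update. By (11), the configuration $X$ before that update is a candidate for every patch. (In continuous time, take left limits and use the continuity of $p$ and $u$.) Hence $P_i^-\le P_i(X)\le P_i^+$. The three processes use the same mark, so the update preserves (10). There are almost surely finitely many updates in $[0,T]$, and the claim follows.

Finally, apply (11) to $g^B$, which satisfies $\|g^B\|\le1$ and $g^B\le a/(\theta\bar a)$. The patches with $a_i<\theta\bar a$ contribute at most $\psi$ to $\Delta$. So on $G$, by (5),
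$$
\Delta\le\psi+\varepsilon+\varepsilon\,\frac{H(e^{AT}-1)}{A\bar a\theta}.
$$
Together with (9), this proves Theorem 1. ∎

## 4. Deduction of Theorem A

The threshold in (2) is at most $\psi+(K+1)\varepsilon$. Sauer's lemma [9] states that
$$
N\le\sum_{j=0}^V\binom nj\le(n+1)^V.
$$
In particular, $n+N\le(1+2^V)n^V$.

**Part (ii).** Take $\varepsilon=\varepsilon_r$, so that $e^{-2n\varepsilon^2}=n^{-2r}$. The hypothesis says that $mn^{-2r}\le An^{-V-1}$. Hence (2) gives the stronger bound
$$
\mathbb P\{\Delta>\psi+(K+1)\varepsilon_r\}\le\frac{(2+2^{V+1})AT}{n}.
$$

**Part (iii).** Both bounds are trivial unless $n>5$. The hypotheses give $\alpha\ge-1$ and
$$
M\le24(AT+1)n^{1+\alpha},\qquad n^{-2r}\le2^{-V-1}n^{-V-5-2\alpha}.
$$
So (2) with $\varepsilon=\varepsilon_r$ gives
$$
\mathbb P\{\Delta>\psi+(K+1)\varepsilon_r\}\le\frac{48(AT+1)}{n^{4+\alpha}}\le\frac{5(AT+1)}n. \tag{12}
$$
This implies the second bound in (iii). The first bound is trivial if $\frac{H}{A\bar a}n^{-\eta}\sqrt{r\log n}\ge1$. Otherwise $K\varepsilon_r<n^{-1/2+\eta}e^{AT}/\theta$, and it also follows from (12).

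**Part (i) for $V\ge2$.** Compare Sauer's sum term by term with $(n+1)^V=\sum_j\binom Vjn^j$. The term $j=1$ has at least $n$ to spare, so $n+N\le(n+1)^V$. Now (2) with $\varepsilon=n^{-1/2+\eta}$ gives (i), without the term $n^{-\eta}$.

**Part (i) for $V=1$.** Here (2) gives the bound $2mT(2n+1)e^{-2n^{2\eta}}$. The exact form stated in (i) comes from the following first-moment argument of [1].

Start a process $W$ at $X(0)$, and update $W_i$ to $\mathbf 1\{U\le\pi(W_i)\}$, with $\pi$ as in Step 3 and the same marks. Its coordinates are independent with means $p_i(t)$. Let $J_i(t)$ indicate that $X_i$ and $W_i$ have differed by time $t$, and put $v=\mathbb EJ$.

While $J_i=0$, the two update thresholds differ by at most $hL_i|S_i(X)-S_i(p)|$. Also $|S_i(X)-S_i(W)|\le S_i(J)$ and $\operatorname{Var}S_i(W)\le\|g^i\|^2/n$. Hence
$$
v_i(t+h)\le v_i(t)+hL_i\big(S_i(v(t))+n^{-1/2}\|g^i\|\big).
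$$
By induction and convexity, $v\le y$, where $y$ solves (4) with $\varepsilon=n^{-1/2}$. By (5), the variable $Z=\langle a,J(Mh)\rangle/(\theta\bar a)$ has mean at most $Kn^{-1/2}$. Markov's inequality gives $\mathbb P\{Z>Kn^{-1/2+\eta}\}\le n^{-\eta}$.

Let $\Delta_W$ be $\Delta$ with $W$ in place of $X$. Then $\Delta\le\psi+Z+\Delta_W$, and (3) gives $\mathbb P\{\Delta_W>n^{-1/2+\eta}\}\le2MNe^{-2n^{2\eta}}$. This proves (i). ∎

## References

1. A. D. Barbour, R. McVinish and P. K. Pollett, Connecting deterministic and stochastic metapopulation models, *J. Math. Biol.* 71 (2015). Theorem numbers refer to the arXiv version.
2. O. Häggström and K. Nelander, Exact sampling from anti-monotone systems, *Statist. Neerlandica* 52 (1998), 360–380.
3. O. Häggström and K. Nelander, On exact simulation of Markov random fields using coupling from the past, *Scand. J. Statist.* 26 (1999), 395–411.
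4. L. Hodgkinson, R. McVinish and P. K. Pollett, Normal approximations for discrete-time occupancy processes, arXiv:1801.00542.
5. W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* 58 (1963), 13–30.
6. M. Huber, Perfect sampling using bounding chains, *Ann. Appl. Probab.* 14 (2004), 734–753.
7. D. Keliger and I. Horváth, Accuracy criterion for mean field approximations of Markov processes on hypergraphs, arXiv:2201.02041.
8. R. McVinish and L. Hodgkinson, Fast approximate simulation of finite long-range spin systems, arXiv:1910.03725.
9. N. Sauer, On the density of families of sets, *J. Combin. Theory Ser. A* 13 (1972), 145–147.
10. A. Sridhar and S. Kar, Mean-field approximations for stochastic population processes with heterogeneous interactions, arXiv:2101.09644.
11. N. C. Wormald, Differential equations for random processes and random graphs, *Ann. Appl. Probab.* 5 (1995), 1217–1235. See also L. Warnke, On Wormald's differential equation method, arXiv:1905.08928.
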